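\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\vac{\mathbf 1}
\newcommand\bL{\bar L}

\begin{document}

\title[The central charge criterion for conformal embeddings]{An elementary proof of the central charge criterion for conformal embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c, M\"oseneder Frajria and Papi showed that, under a condition on the strong generators of weight two, equality of central charges is enough to embed the affine subalgebra of a vertex algebra $W$ conformally in a non-zero quotient of $W$. We give a short proof of this theorem which needs only locality and the Sugawara commutation relations. No invariant form on $W$ is used, and two of the original assumptions are dropped: the existence of a conjugate linear involution and the reality of the levels. As an application we recover the conformal levels of hook type and rectangular $W$--algebras.
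\end{abstract}

\maketitle

\section{Introduction}
A vertex subalgebra is conformally embedded when its Virasoro vector is also the Virasoro vector of the ambient algebra. Consider a conformal vertex algebra $W=\bigoplus_{n\in\frac12\Z_+}W(n)$ with Virasoro vector $L$ of central charge $c$. The space $\fa=W(1)$ generates an affine vertex algebra $V(\fa)$, with Sugawara vector $L^\fa$ of central charge $c_\fa$. The two vectors agree in some non-zero quotient of $W$ exactly when the ideal $I$ generated by
$$\bL=L-L^\fa$$
is proper. This forces $c=c_\fa$, and the question is when the converse holds.

For minimal $W$--algebras the converse was established by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se \cite{AKMPP}, by means of explicit $\lambda$--brackets. Adamovi\'c, M\"oseneder Frajria and Papi \cite{AMP} then found a criterion which requires no such formulas. This criterion is the subject of the present note.

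\subsection{The criterion}
The following is \cite[Theorem 1.1]{AMP}. Our standing assumptions are listed in Section \ref{setup}. They are those of \cite{AMP}, except that $W$ need not have a conjugate linear involution and the levels of $V(\fa)$ may be complex.

\begin{theorem}\label{main}
Let $S$ be a set of homogeneous vectors such that $\fa\cup\{\bL\}\cup S$ strongly generates $W$, and suppose that $\bL(2)$ kills $S\cap W(2)$. Then $I$ is proper if and only if $c=c_\fa$. In that case the image of $V(\fa)$ is conformally embedded in $W/I\neq\{0\}$.
\end{theorem}

We prove it by computing the weight zero part of $I$:
\begin{equation}\label{chain}
I\cap W(0)\;=\;\sum_{n\ge0}\bL(n)W(n)\;=\;\bL(2)W(2)\;=\;\C\,(c-c_\fa)\vac .
\end{equation}
The first equality comes from locality. The second holds because $\bL(1)$ and $\bL(2)$ generate the positive part of a Virasoro algebra. The third is checked on a spanning set of $W(2)$.

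\subsection{Earlier proofs}
The proof in \cite{AMP} places $\bL$ in the kernel of an invariant Hermitian form on $W$. It starts from the existence theorem for such forms \cite[Theorem 4.3]{KMP}. It then reduces to the case where the form on $\fa$ is non-degenerate, shows that the involution fixes $L^\fa$, and pairs $\bL$ with $W(2)$.

Later, Adamovi\'c, Arakawa, Creutzig, Linshaw, Moreau, M\"oseneder Frajria and Papi \cite[Section 2]{AACLMMP} proved a version of the criterion for shifted levels outside $\mathbb Q_{\le0}$. They use Li's invariant bilinear form \cite{Li} together with projectivity in the Kazhdan--Lusztig category. A further variant, with a hypothesis on the $\fa$--invariants of weight two, appears in work of Adamovi\'c, Dai and Sun \cite{ADS}.

Passing from Hermitian to bilinear forms removes the involution. However, it still requires an existence theorem, which rests on the construction of the contragredient module \cite{FHL}. Here all of this is replaced by the first two equalities of \eqref{chain}, each proved in a few lines. A degenerate form on $\fa$ needs no preliminary reduction.

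The tools we use are classical. The Virasoro relations for $\bL$ are the coset construction of Goddard, Kent and Olive \cite{GKO}. Lemma \ref{ideal} is the mirror image, under skew-symmetry, of a spanning lemma of Dong--Mason and Li (see \cite[Proposition 4.1]{DM}, \cite[Proposition 4.5.6]{LL}). We prove it by a familiar cancellation argument (cf.\ \cite[Section 4.5]{LL}). The final check in weight two corresponds to the last step of the proof in \cite{AMP}.

\subsection{Hook type and rectangular $W$--algebras}
In Section \ref{appl} we rederive the conformal levels found in \cite{AMP} for hook type and rectangular nilpotent elements of $sl(N)$. The equivariant choice of strong generators made in \cite[Theorem 4.1]{AMP} is not needed for this. The proof of Theorem \ref{main} does not depend on that section. We do not treat the separate problem of deciding which conformal levels are collapsing, for which see \cite{AMP,AMP2}.

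\section{Setup}\label{setup}

\subsection{Conformal vertex algebras}
Let $W$ be a complex vertex superalgebra with vacuum $\vac$, translation operator $T$ and fields $Y(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$. For a vector $v$ of weight two we put $v(n)=v_{n+1}$. This operator lowers weights by $n$, and $v(n)\vac=0$ for $n\ge-1$.

We assume that $W$ is conformal. That is, the modes $L(n)$ of an even vector $L\in W(2)$ satisfy the Virasoro relations with central charge $c$, we have $L(-1)=T$, and $W=\bigoplus_{n\in\frac12\Z_+}W(n)$ is a sum of finite-dimensional $L(0)$--eigenspaces with $W(0)=\C\vac$. As in \cite{AMP}, we also assume:
\begin{align}
&W(\tfrac12)=\{0\};\label{h1}\\
&\text{every $a\in\fa=W(1)$ is primary, i.e. $[L(m),a_n]=-n\,a_{m+n}$.}\label{h2}
\end{align}

An ideal is a sub-superspace stable under all operators $u_n$, $u\in W$. Ideals are $T$--stable, hence two-sided by skew-symmetry. An ideal is proper if and only if it does not contain $\vac$. A subset strongly generates $W$ if the vectors $u^1_{-n_1}\cdots u^s_{-n_s}\vac$, with $s\ge0$, $n_i\ge1$ and $u^i$ in the subset, span $W$.

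\subsection{Affine vertex algebras and Sugawara vectors}
The formulas $[a,b]=a_0b$ and $\langle a,b\rangle\vac=a_1b$ define a Lie superalgebra structure and an invariant supersymmetric form on $\fa$, and
$$[a_m,b_n]=[a,b]_{m+n}+m\,\delta_{m+n,0}\langle a,b\rangle .$$
Following \cite{AMP}, we assume that $\fa$ is a direct sum of ideals $\fa_0\oplus\fa_1\oplus\dots\oplus\fa_r$, where $\fa_0$ is even abelian and the other summands are simple Lie algebras or basic Lie superalgebras. By invariance, the summands are mutually orthogonal.

For $i>0$, fix a non-degenerate even invariant supersymmetric form $\langle\cdot,\cdot\rangle_i$ on $\fa_i$. Let $\sum_jx^{ij}x_{ij}$ be its Casimir element, acting on $\fa_i$ by $2h_i^\vee$. On $\fa_i$ we have $\langle\cdot,\cdot\rangle=k_i\langle\cdot,\cdot\rangle_i$ for some $k_i\in\C$, and we assume $k_i\ne-h_i^\vee$. Write $\fa_0=\fa_0'\oplus\fa_0''$, where $\fa'_0$ is the kernel of the form on $\fa_0$, and let $\{y_j\}$ be an orthonormal basis of $\fa_0''$. Set
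$$
L^\fa=\frac12\sum_j:y_jy_j:+\sum_{i>0}\frac{\sum_j:x^{ij}x_{ij}:}{2(k_i+h_i^\vee)},\qquad
c_\fa=\dim\fa_0''+\sum_{i>0}\frac{k_i\operatorname{sdim}\fa_i}{k_i+h_i^\vee}.
$$
Thus $L^\fa$ is the Sugawara vector of $\fb=\fa_0''\oplus\fa_1\oplus\dots\oplus\fa_r$. By the Sugawara construction \cite[\S5.7]{K}, the $L^\fa(m)$ satisfy the Virasoro relations with central charge $c_\fa$, and $[L^\fa(m),b_n]=-n\,b_{m+n}$ for $b\in\fb$.

\subsection{The coset Virasoro vector}
For $a\in\fa=\fa_0'\oplus\fb$, let $a'$ be its component in $\fa'_0$. Then $\langle a',\fa\rangle=0$, and the modes of $a'$ commute with those of $V(\fa)$. Subtracting the Sugawara relation from \eqref{h2} gives
\begin{equation}\label{La}
[\bL(m),a_n]=-n\,a'_{m+n},\qquad a\in\fa .
\end{equation}
In particular $\bL(m)$ commutes with the modes of $\fb$, hence with every $L^\fa(n)$. Therefore $[\bL(m),\bL(n)]=[L(m),L(n)]-[L^\fa(m),L^\fa(n)]$, that is,
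\begin{equation}\label{LL}
[\bL(m),\bL(n)]=(m-n)\bL(m+n)+\frac{m^3-m}{12}\,\delta_{m+n,0}\,(c-c_\fa).
\end{equation}

\section{The criterion for conformal embeddings}\label{proof}

\begin{lemma}\label{ideal}
The ideal generated by an even vector $v\in W$ is $J=\sum_{n\in\Z}v_nW$.
\end{lemma}

\begin{proof}
The space $J$ contains $v=v_{-1}\vac$ and lies in every ideal containing $v$. It remains to see that $u_mv_ny\in J$ for all $u,y\in W$. By locality there is $s\ge0$ with
$$(z-w)^s\,Y(u,z)Y(v,w)y=(z-w)^s\,Y(v,w)Y(u,z)y .$$
The right-hand side has coefficients in $J$. So $(z-w)^sF=0$, where $F$ is the series $Y(u,z)Y(v,w)y$ reduced modulo $J$. The powers of $w$ in $F$ are bounded below. If $F$ were non-zero, with lowest term $F_d(z)w^d$, then $(z-w)^sF$ would have the non-zero lowest term $z^sF_d(z)w^d$. Hence $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E_n=\bL(n)W(n)\subset\C\vac$ for $n\in\Z_+$. By Lemma \ref{ideal},
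$$I\cap W(0)=\sum_{n\ge0}E_n .$$
We have $E_0=0$. Also $E_1=0$, since $\bL(1)a_{-1}\vac=a'_0\vac=0$ by \eqref{La}. If $n\ge2$ and $y\in W(n+1)$, then \eqref{LL} gives
$$(n-1)\,\bL(n+1)y=\bL(n)\bL(1)y-\bL(1)\bL(n)y\in E_n+E_1 .$$
So $E_{n+1}\subset E_n$ for $n\geq 2$, and therefore
\begin{equation}\label{key}
I\cap W(0)=\bL(2)W(2).
\end{equation}

By strong generation and \eqref{h1}, $W(2)$ is spanned by $S\cap W(2)$, by $\bL=\bL(-2)\vac$, and by the vectors $a_{-2}\vac$ and $a_{-1}b$ with $a,b\in\fa$. The operator $\bL(2)$ kills $S\cap W(2)$ by hypothesis, while \eqref{La} and \eqref{LL} give
\begin{equation}\label{two}
\begin{gathered}
\bL(2)a_{-2}\vac=2a'_0\vac=0,\qquad
\bL(2)a_{-1}b=a'_1b=\langle a',b\rangle\vac=0,\\
\bL(2)\bL=\tfrac12(c-c_\fa)\vac .
\end{gathered}
\end{equation}
Hence $I\cap W(0)=\C(c-c_\fa)\vac$, and $\vac\notin I$ if and only if $c=c_\fa$. The last assertion holds because $L=L^\fa$ in $W/I$.
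\end{proof}

\begin{remark}\label{exact}
Formula \eqref{key} uses neither \eqref{h1} nor any information on generators. Thus $I$ is proper if and only if $\bL(2)W(2)=0$, whatever the strong generators are.
\end{remark}

\section{Hook type and rectangular $W$--algebras}\label{appl}

\subsection{The weight two subspace}
Let $\g=sl(N)$ with the trace form, and let $\{e,2x,f\}$ be an $sl(2)$--triple with $f\neq0$ and centralizer $\g^\natural$. Write $\g_j$ for the eigenspaces of $\operatorname{ad}x$ and $\g^f_j$ for the centralizer of $f$ in $\g_j$. Take $W=W^k(\g,x,f)$, where $\psi=k+N\ne0$. We use the following standard facts.
\begin{enumerate}
\item $W$ is freely generated by fields indexed by a homogeneous basis of $\g^f$, an element of $\g^f_{-j}$ giving a field of weight $j+1$. That is, the ordered monomials in these fields and their derivatives form a basis \cite[Theorem 4.1]{KW}.
\item $\fa\cong\g^\natural$ consists of primary vectors, and
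$$\langle a,b\rangle=\psi\operatorname{tr}(ab)-\tfrac12\operatorname{tr}_{\g_0\oplus\g_{1/2}}(\operatorname{ad}a\operatorname{ad}b)$$
\cite[Theorem 2.1]{KW}.
\item In each weight, the $\g^\natural$--module $W$ has the same composition factors as the symmetric algebra of $\C[T]\otimes\g^f$, graded as in (1) \cite[Proposition 3.1]{CL}.
\item The central charge \cite{KRW} is
$$c=\dim\g_0-\tfrac12\dim\g_{1/2}+12\sum_{j>0}j\dim\g_j-12\psi\operatorname{tr}(x^2)-\frac{N^3-N}{\psi}.$$
\end{enumerate}
We consider only levels at which $L^\fa$ is defined, i.e. $k_i\neq-h_i^\vee$ for $i>0$. Such a level is \emph{conformal} if $\bL$ vanishes in the simple quotient $W_k(\g,x,f)$, or equivalently if $I$ is proper. The multiplicity one condition in the next statement was pointed out in \cite[\S1.1]{AMP}.

\begin{proposition}\label{mult}
Suppose that $f$ spans the $\g^\natural$--invariants of $\g^f_{-1}$. Then $k$ is conformal if and only if $c=c_\fa$.
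\end{proposition}

\begin{proof}
Necessity follows from \eqref{two}. For the converse, let $A\subset W(2)$ be the span of the vectors $a_{-2}\vac$ and $a_{-1}b$. By (1) and (3), $W(2)/A$ has the composition factors of the completely reducible module $\g^f_{-1}$. Exactly one of them is trivial.

We claim that $L\notin A$. Otherwise a free generator $X$ of weight two would satisfy $TX=L(-1)X\in\sum_{j>0}\fa_{-j}W$. Order the basis monomials with the currents on the left. Then this sum is spanned by basis monomials containing a current, whereas $TX$ is a basis monomial containing none. This proves the claim.

By \eqref{La}, $\bL$ therefore spans a non-zero trivial submodule of $W(2)/A$, and $W(2)/(A+\C\bL)$ has no trivial composition factor. The map $\bL(2):W(2)\to\C\vac$ commutes with $\fa$, again by \eqref{La}. If $c=c_\fa$, it kills $A+\C\bL$ by \eqref{two}, so it is zero. Now apply Remark \ref{exact}.
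\end{proof}

\subsection{The conformal levels}
The next theorem is due to \cite{AMP}. The first value in part (1) is the case conjectured by Creutzig.

\begin{theorem}\label{levels}
\leavevmode
\begin{enumerate}
\item If $f$ has Jordan type $(m,1^n)$, with $m\ge2$ and $n\ge1$, the conformal levels are given by
$$k+N=\frac N{m+1}\ \ (n>1),\qquad \frac{N+1}m,\qquad\frac{N-1}{m-1},\qquad\frac Nm .$$
\item If $f$ has Jordan type $(q^m)$, with $q,m\ge2$, they are given by
$$k+N=\frac N{q+1},\qquad\frac{N-1}q,\qquad\frac{N+1}q .$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here $\g^\natural\cong gl(n)$. We have $\g^f_{-1}=\C f$ for $m\ne3$. For $m=3$ there are two further summands, of dimension $n$, on which the centre of $\g^\natural$ acts non-trivially. So Proposition \ref{mult} applies.

By fact (2), the level of $sl(n)$ is $\psi-n-1$, and the form on the centre vanishes only for $\psi=N/m$. Fact (4) gives, for either parity of $m$,
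$$c=n^2-n+m-1+3nm^2+(m^3-m)(2-\psi)-\frac{N^3-N}{\psi}.$$
If $\psi\ne N/m$, then $c_\fa=n^2-\frac{n^3-n}{\psi-1}$, the fraction being omitted for $n=1$. Hence
\begin{equation}\label{hook}
c-c_\fa=-\frac{\big((m+1)\psi-N\big)\big(m\psi-N-1\big)\big((m-1)\psi-N+1\big)}{\psi(\psi-1)} ,
\end{equation}
where for $n=1$ the first factor is $N(\psi-1)$ and $\psi-1$ cancels. The zeros are the first three values in the list. At $\psi=N/m$ the right-hand side of \eqref{hook} equals $-1$. But the centre then no longer contributes $1$ to $c_\fa$, so $c=c_\fa$.

(2) Here $\g^\natural\cong sl(m)$ and $\g^f_{-1}\cong gl(m)$, so Proposition \ref{mult} applies again. The level of $sl(m)$ is $t=q\psi-N$, and
$$c=m^2q-1+m(q^3-q)(2m-\psi)-\frac{N^3-N}{\psi},\qquad c_\fa=\frac{(m^2-1)t}{t+m}.$$
Therefore
$$c-c_\fa=-\frac{m(q-1)(t^2-1)\big((q+1)t+N\big)}{(t+N)(t+m)},$$
whose zeros $t=-N/(q+1),\,-1,\,1$ give the stated values.
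\end{proof}

\end{document}
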